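\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cor}{cor}

\title{Effective Resistance in Every Time Window:\\ Near-Linear Space and Polylogarithmic Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We show that a sequence of $m$ weighted undirected edges can be stored in $m\cdot\poly(\log m,1/\eps)$ space so that the effective resistance between any two vertices, in the graph formed by any contiguous subsequence, can be approximated within a factor $1+\eps$ in $\poly(\log m,1/\eps)$ worst-case time. Up to these factors, all $\Theta(m^2)$ time windows together cost no more than a single sparse graph. The same bounds hold for commute times, for Schur complements onto polylogarithmically many query vertices, and for all past versions of a fully dynamic graph. The preprocessing time is polynomial.
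\end{abstract}

\section{Introduction}

A log of messages or transactions describes a different network for every interval of time, and an analyst rarely knows in advance which interval will matter. Bannister, DuBois, Eppstein and Smyth~\cite{BDES} made this into a data structure problem: preprocess a sequence of $m$ edges so as to answer questions about any \emph{slice}, the graph formed by a contiguous subsequence. They reduced many counting queries, including the number of connected components, to dominance counting, and later work added further statistics~\cite{CM}. Their queries summarize a whole slice, and any distinguished vertices must be fixed in advance. They asked which other network parameters can be handled, and whether such choices can be postponed to query time.

Once we know that two actors are connected, the next question is how strongly. A standard answer is their \emph{effective resistance}, which accounts for both the number and the lengths of the paths between them. It underlies information centrality~\cite{SZ} and determines random walk commute times~\cite{CRRST}, which are used in link prediction~\cite{LK}. For one graph on $n$ vertices, Spielman and Srivastava~\cite{SS} approximate any resistance in $O(\eps^{-2}\log n)$ time using $O(\eps^{-2}n\log n)$ space.

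The known bounds for changing graphs are much weaker. For constant $\eps$, the fully dynamic structure of Chen et al.~\cite{CGHPS}, improving on Durfee et al.~\cite{DGGP}, takes $n^{2/3+o(1)}$ time per update and per query. Goranci et al.~\cite{GKPZZ} handle insertions alone, or deletions alone, in $\tilde O(n^2)$ total time. Polylogarithmic bounds are known for expanders~\cite{PSYZ}, and when all the queries are given in advance~\cite{LPYZ}. Moreover, even an ideal dynamic algorithm would not solve the window problem, because it needs $\Omega(m^2)$ updates to visit all slices. For $n=\Theta(m)$ we know of no earlier structure with truly subquadratic space and polylogarithmic query time.

We give a structure of size $m\cdot\poly(\log m,1/\eps)$ with query time $\poly(\log m,1/\eps)$. Both the window and the vertices are chosen at query time, and every answer is correct to within a factor $1+\eps$.
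\begin{itemize}
\item We can find the effective resistance between two vertices of any slice (Theorem~\ref{thm:main}), and their commute time (Corollary~\ref{cor:commute}).
\item We can find resistances in any past version of a graph undergoing insertions and deletions, or in a static graph after the failure of any one vertex or edge (Corollary~\ref{cor:history}).
\item We can construct a spectral approximation of the Schur complement of any slice onto polylogarithmically many vertices (Theorem~\ref{thm:schur}). This gives the energy of every electrical flow among them.
\end{itemize}
The space is optimal up to the $\poly(\log m,1/\eps)$ factor, since the slices of length one reveal the input. Unlike the structures of~\cite{BDES}, ours takes polynomial rather than near-linear time to build, and the exponents of $\log m$ and $1/\eps$ are large.

The outline comes from offline dynamic algorithms~\cite{Epp,LPYZ}. We build a binary tree on the left endpoint of the window. At each node some edges are still undecided, and their endpoints are \emph{terminals}. A query descends the tree, replacing each query vertex by the distribution of the first terminal hit by a random walk from it. There are three obstacles.

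First, this distribution may have no sparse approximation. An example is the center of a star with $K$ legs of length $K$ and terminals at the tips. We prove that a few extra terminals remove all such vertices, even while edges are inserted anywhere in the graph. The proof follows the energy of a Gaussian kernel embedding of the resistance metric. Schild, Rao and Srivastava~\cite{SRS} follow a different potential through successive Schur complements, and our treatment of insertions uses the determinant argument from online row sampling~\cite{CMP}.

Second, the right endpoint takes $m$ values, while a node can store only polylogarithmically many words per terminal. We show that a stored approximation stays accurate until one monotone quantity has dropped.

Third, each level can spread the approximation over a larger region, and this loss would compound over $\log m$ levels. We prevent it by recentering the approximation during the query. This step plays the role of coarsening in adaptive wavelet methods~\cite{CDD}.

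\section{Problem formulation}

The input is a vertex set $V$ and a sequence $e_0,\dots,e_{m-1}$ of undirected edges with conductances in $[1,m^{O(1)}]$. We let each edge $e_k$ also have a release time $t_k\in\{0,\dots,m-1\}$, and define $G_{i,j}$ to have the edges $\{e_k\mid k\ge i,\ t_k\le j\}$. Taking $t_k=k$ gives the slices of~\cite{BDES}. After sorting, the general form covers any input in which edges are labeled by points of the plane and a query selects a quadrant of fixed orientation. A query $(i,j,u,v)$ asks for the effective resistance $R(u,v)$ in $G_{i,j}$.

We use a word RAM with $\Theta(\log m)$-bit words. We assume $m\ge2$, $n=|V|=O(m)$, and that $\eps$ is below a small constant. We also assume $\eps\ge1/m$, since otherwise a query has time to solve the problem from scratch. From now on \emph{polylogarithmic} means at most $(\eps^{-1}\log m)^{O(1)}$.

To make all graphs connected, add a vertex $o$ to $V$ and join it permanently to every other vertex with conductance $\eps/n^2$. This raises $1/R(u,v)$ by at most $\eps/n$. Finite resistances, which are at most $n$, therefore change by a factor at most $1+\eps$, while infinite ones become at least $n/\eps$ and remain recognizable. All reals that we store are polynomially bounded and are needed only to inverse polynomial precision, so each fits in $O(1)$ words.

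\section{Electrical networks}

Let $H$ be a connected network on $V$ with Laplacian $L$. The \emph{mass} of a vector in $\mathbf R^V$ is the sum of its entries. A \emph{demand} has mass zero, and a \emph{distribution} is nonnegative with mass one. For demands put
\begin{equation}\label{eq:polar}
\ip b{b'}=b^TL^+b'=-\tfrac12\sum_{x,y}b(x)b'(y)R(x,y),\qquad \|b\|^2=\ip bb.
\end{equation}
\emph{Distance} will always mean the Euclidean metric $d(x,y)=\|\one_x-\one_y\|=\sqrt{R(x,y)}$.

For nonempty $A\subseteq V$, let $\Gamma_A$ be the inverse of the submatrix of $L$ on $V\setminus A$, padded with zeros. Its entries are nonnegative. For arbitrary vectors put $\ip\mu{\mu'}_A=\mu^T\Gamma_A\mu'$, with seminorm $|\mu|_A$, and put $\sigma_A(x)=|\one_x|_A$. Then $\sigma_A(x)^2$ is the resistance from $x$ to the set $A$, and $|\one_x-\one_y|_A^2$ is the resistance from $x$ to $y$ after contracting $A$. In all our networks, every nonzero $d(x,y)$ or $\sigma_A(x)$ lies in $[1/U,U]$ for a fixed $U=m^{O(1)}$.

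Let $P_A$ be the linear map for which $P_A\one_x$ is the distribution of the first vertex of $A$ on a random walk from $x$. Let $S_A$ be the Schur complement of $L$ onto $A$. We use the following standard consequences of block elimination and the Dirichlet principle; see~\cite{LP,DGGP} for background.
\begin{enumerate}
\item[(F1)] For demands, $\ip b{b'}=\ip b{b'}_A+\ip{P_Ab}{P_Ab'}$. Hence $\mu-P_A\mu$ has norm $|\mu|_A$ and is orthogonal to all demands supported on $A$, and $|\sigma_A(x)-\sigma_A(y)|\le d(x,y)$.
\item[(F2)] If $A\subseteq A'$, then $P_AP_{A'}=P_A$ and $\ip\mu{\mu'}_A=\ip\mu{\mu'}_{A'}+\ip{P_{A'}\mu}{P_{A'}\mu'}_A$.
\item[(F3)] In the positive semidefinite order, adding edges decreases $L^+$ and $\Gamma_A$ and increases $S_A$, and enlarging $A$ decreases $\Gamma_A$. Adding edges with both ends in $A$ changes neither $\Gamma_A$ nor $P_A$.
\item[(F4)] $S_A$ is the Laplacian of a network on $A$ with the same resistances as $H$. Its conductances satisfy Foster's identity $\sum c_{xy}R(x,y)=|A|-1$, summed over unordered pairs.
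\item[(F5)] Let $x\notin A$ and $p=P_A\one_x$. Then
\[
S_{A\cup\{x\}}=S_A+\frac{(\one_x-p)(\one_x-p)^T}{\sigma_A(x)^2},\qquad
\sigma_{A\cup\{x\}}(y)^2=\sigma_A(y)^2-\frac{\Gamma_A(x,y)^2}{\sigma_A(x)^2}.
\]
In particular, the edge $xt$ of $S_{A\cup\{x\}}$ has conductance $p(t)/\sigma_A(x)^2$.
\end{enumerate}

Two vertices that are close together and far from $A$ hardly interact with $A$.

\begin{lemma}\label{lem:close}
If $u\notin A$ and $v\ne u$, then
\[
\frac1{R(u,v)}\ge\frac1{|\one_u-\one_v|_A^2}-\frac1{\sigma_A(u)^2}
\qquad\text{and}\qquad
\|P_A(\one_u-\one_v)\|\le\frac{d(u,v)^2}{\sigma_A(u)}.
\]
\end{lemma}
\begin{proof}
Write $R=R(u,v)$ and $R_0=|\one_u-\one_v|_A^2$. If $v\in A$, the right side of the first inequality is zero. Otherwise, in $S_{A\cup\{u,v\}}$ let $c$ be the conductance of $uv$, and let $c_u,c_v$ be the total conductances of the edges from $u$ and from $v$ to $A$. Then $1/R\ge c$ and $1/\sigma_A(u)^2\ge c_u$, while $1/R_0=c+c_uc_v/(c_u+c_v)\le c+c_u$. This proves the first inequality. With (F1), it gives $\|P_A(\one_u-\one_v)\|^2=R-R_0\le RR_0/\sigma_A(u)^2\le R^2/\sigma_A(u)^2$.
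\end{proof}

\section{Choosing terminals}

Fix $h=\lceil\log_2m\rceil$, $g=\lceil\log_2|V|\rceil$, $\gamma=1/(8h)$, and $\Lambda=Ch^2$ for a sufficiently large constant $C$. Call $x\notin A$ \emph{loose} for $A$ if, for some $\lambda>0$, the distribution $P_A\one_x$ gives probability more than $\Lambda/\lambda$ to the vertices at distance at least $\lambda\sigma_A(x)$ from $x$. A vertex that is not loose can be represented by nearby terminals.

\begin{lemma}\label{lem:near}
If $x$ is not loose for $A$ and $0<\theta<1$, then some distribution $p^\circ$ on $A$, supported within distance $2\Lambda\sigma_A(x)/\theta^2$ of $x$, satisfies $\|p^\circ-P_A\one_x\|\le\theta\sigma_A(x)$.
\end{lemma}
\begin{proof}
We may assume $x\notin A$. Let $A'$ consist of the vertices of $A$ within the stated distance. It has probability at least $1-\theta^2/2$ under $P_A\one_x$. By (F5), the edges of $S_{A\cup\{x\}}$ from $x$ to $A'$ have total conductance at least $(1-\theta^2/2)/\sigma_A(x)^2$. So $\sigma_{A'}(x)^2\le(1+\theta^2)\sigma_A(x)^2$. For $p^\circ=P_{A'}\one_x$, (F1) gives $\|p^\circ-P_A\one_x\|^2=\sigma_{A'}(x)^2-\sigma_A(x)^2$.
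\end{proof}

Adding a terminal or an edge can make other vertices loose. Nevertheless, only a small fraction of the terminals can have been loose when added, however many edges arrive.

\begin{lemma}\label{lem:loose}
Starting from $A=\{o\}$, perform any sequence of operations, each adding edges to the network or a vertex to $A$. If $a$ vertices are added in total, then at most $\gamma a$ of them are loose when added.
\end{lemma}
\begin{proof}
Let $s$ range over the $J=O(\log m)$ powers of two in $[1/(2U),U]$. Since $d$ is Euclidean, each matrix
\[
K_s(x,y)=s^2\exp(-R(x,y)/s^2)
\]
is positive semidefinite~\cite{Sch}. Let $K=\sum_sK_s$, and let $\hat S$ be $S_A$ without the row and column of $o$. With $S_A$ padded by zeros, define
\[
\Phi=\tr(S_AK),\qquad\Psi=\Phi+2J\ln\det(U^2\hat S).
\]
In terms of the conductances of $S_A$ we have $\Phi=\sum c_{xy}F(R(x,y))$, where $F(z)=\sum_s2s^2(1-e^{-z/s^2})$ has $F(0)=0$ and $0\le F'\le2J$. So $\Phi\le2J(|A|-1)$ by (F4). Adding $x$ to $A$ multiplies $\det(U^2\hat S)$ by $U^2/\sigma_A(x)^2\in[1,U^4]$. Applying this to each added vertex in the final network, we see that $\Psi$ ends at $O(a\log^2m)$. It starts at zero.

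Suppose edges are added, and use primes for the new values. Since $S_A'-S_A$ and $K'$ are positive semidefinite,
\[
\Phi'\ge\tr(S_AK')=\sum c_{xy}F(R'(x,y))\ge\Phi-2J\sum c_{xy}\bigl(R(x,y)-R'(x,y)\bigr).
\]
If $z_1,z_2,\dots$ are the eigenvalues of $\hat S(\hat S')^{-1}$, the last sum is
\[
\sum_r(1-z_r)\le-\sum_r\ln z_r=\ln\det\hat S'-\ln\det\hat S.
\]
So $\Psi$ does not decrease.

Suppose $x$ is added to $A$. Put $p=P_A\one_x$, $b=\one_x-p$, and $\sigma=\sigma_A(x)$. The determinant term does not decrease, and by (F5), $\Phi$ increases by $b^TKb/\sigma^2\ge0$. If $x$ is loose with parameter $\lambda$, then $\lambda>1$ and $\lambda\sigma\le U$, so some scale has $\lambda\sigma/2<s\le\lambda\sigma$. By Cauchy--Schwarz,
\[
b^TK_sb\ge\frac{(\one_x^TK_sb)^2}{s^2}
=s^2\Bigl(\sum_tp(t)\bigl(1-e^{-R(x,t)/s^2}\bigr)\Bigr)^2
\ge s^2\Bigl(1-\frac1e\Bigr)^2\frac{\Lambda^2}{\lambda^2}\ge\frac{\Lambda^2\sigma^2}{11}.
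\]
Thus each loose vertex increases $\Psi$ by at least $\Lambda^2/11$. Their number is $O(a\log^2m/\Lambda^2)$, which is at most $\gamma a$.
\end{proof}

We also need a hierarchy inside each terminal set. For sets $A_0\subseteq\dots\subseteq A_g$, abbreviate the subscript $A_k$ to $k$. For $x,y\notin A_k$ let $\cor_k(x,y)=\Gamma_k(x,y)/(\sigma_k(x)\sigma_k(y))$. Call $x\in A_{k+1}\setminus A_k$ \emph{crowded} if
\[
\sum_{y\in A_{k+1}\setminus A_k}\cor_k(x,y)^2>\Lambda.
\]
The sets form a \emph{ladder} if $A_0=\{o\}$, no vertex of $V$ is loose for any $A_k$, and no vertex is crowded. A \emph{growing network} is a sequence $H_0,\dots,H_{m-1}$ in which edges are only added. We call its index \emph{time}.

\begin{lemma}\label{lem:ladder}
Given a growing network and a set $W$ that grows with time, we can find in polynomial time a ladder for each time, such that every $A_k$ grows with time, $A_g\supseteq W$ always, and finally $|A_g|-1\le|W\setminus\{o\}|/(1-3\gamma)$.
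\end{lemma}
\begin{proof}
Start with every $A_k=\{o\}$. At each time add $W$ to $A_g$, and apply the following rules as long as possible. If $x$ is loose for $A_k$, add it to $A_k,\dots,A_g$. If $x\in A_{k+1}\setminus A_k$ is crowded, add it to $A_k$. Let $a_k$ be the final value of $|A_k|-1$, and let $a_{-1}=0$.

To bound the uses of the second rule at $k$, consider
\[
\sum_{y\in A_{k+1}\setminus A_k}\bigl(1+\ln(U^2\sigma_k(y)^2)\bigr).
\]
Each term is between $1$ and $O(\log m)$. By (F3), the sum increases only when a vertex enters $A_{k+1}$. Adding a crowded $x$ to $A_k$ removes its own term and, by (F5), decreases the term of each other $y$ by at least $\cor_k(x,y)^2$. The sum drops by more than $\Lambda$, so this happens at most $\gamma a_{k+1}$ times.

A vertex enters $A_k$, for $k<g$, because it is loose for $A_k$, because it is crowded, or because it also enters $A_{k-1}$. Lemma~\ref{lem:loose} therefore gives $a_k\le\gamma a_k+\gamma a_{k+1}+a_{k-1}$. By induction $a_k\le2\gamma a_{k+1}$. Hence $a_0\le|V|/4^g<1$, so $A_0=\{o\}$. In the same way, $a_g\le\gamma a_g+a_{g-1}+|W\setminus\{o\}|\le3\gamma a_g+|W\setminus\{o\}|$.
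\end{proof}

\section{Storing a growing network}

Fix a growing network, its ladders from Lemma~\ref{lem:ladder}, and a set $X$ containing the final $A_g$. We describe three kinds of \emph{tables}. For inverse polylogarithmic accuracy parameters, each takes polylogarithmic space per vertex of $X$, regardless of the number of edges, and answers a query about any given time in polylogarithmic time. Each is built in expected polynomial time, by checking the random choices and repeating them if they fail.

Suppose a nonincreasing function of time takes values in $\{0\}\cup[U^{-2},U^2]$. Then time can be cut into $O(\varphi^{-1}\log m)$ intervals, on each of which the function is zero or varies by a factor at most $1+\varphi$. We call these its \emph{$\varphi$-epochs}, and locate them by binary search.

\begin{lemma}[Value tables]\label{lem:values}
For $x,y\in X$ and any $k$, we can report $\Gamma_k(x,y)$ with error at most $\delta\sigma_k(x)\sigma_k(y)$, and $R(x,y)$ with error at most $\delta R(x,y)$.
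\end{lemma}
\begin{proof}
Let $Q_j$ be either $\Gamma_k$ or $L^+$ at time $j$, with $Q_m=0$. These matrices decrease by (F3). Let $z_j(b)$ be the vector with $m$ blocks whose block $r$ is $(Q_r-Q_{r+1})^{1/2}b$ for $r\ge j$, and zero for $r<j$. Then
\[
z_j(b)\cdot z_j(b')=b^TQ_jb',\qquad|z_{j'}(b)-z_j(b)|^2=b^T(Q_{j'}-Q_j)b\quad(j'\le j).
\]
Within a $\delta^2$-epoch of $b^TQ_jb$, the initial vector therefore differs from the current $z_j(b)$ by at most $\delta|z_j(b)|$. To \emph{sketch} $b$, store the images of these initial vectors under one Johnson--Lindenstrauss map of dimension $O(\delta^{-2}\log m)$, which preserves inner products among polynomially many unit vectors to within $\delta$~\cite{JL}. The sketches of $b$ and $b'$ give $b^TQ_jb'$ with error $O(\delta)|z_j(b)||z_j(b')|$. Sketching each $\one_x$ and rescaling $\delta$ proves the first claim.

For the second claim we use least elements of balls, as in Cohen~\cite{Coh}. Take $O(\log m)$ random orders of $X$. Consider all radii $(2r+1)s$ with $0\le r<g$ and $s$ a power of two in $[1/U,2U]$. A \emph{center} of $x$ is a vertex that at some time comes first, in one of the orders, in a ball of $X$ around $x$ with one of these radii. Balls grow with time, so each order and radius gives $O(\log m)$ centers with high probability. Sketch $\one_x-\one_c$ for every center $c$ of $x$.

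Given $x\ne y$ and a time, choose $s$ with $d(x,y)\le s<2d(x,y)$. For some $r<g$, the ball around $x$ of radius $(2r+2)s$ is at most twice as large as that of radius $2rs$. The balls of radius $(2r+1)s$ around $x$ and $y$ both lie between these two, so they have the same first element with probability at least $1/2$. Thus, with high probability, every pair at every time has a common center within distance $4g\,d(x,y)$ of both. A query takes the common center $c$ with the least estimated $d(x,c)+d(y,c)$, and estimates $\|(\one_x-\one_c)-(\one_y-\one_c)\|^2$ from the sketches. The error is $O(\delta g^2)R(x,y)$, and we rescale $\delta$.
\end{proof}

\begin{lemma}[Pointer tables]\label{lem:pointer}
For $x\in X$ and any $k$, we can report a distribution $\pi_k(x)$ on polylogarithmically many vertices of $A_k$, all within distance $20\Lambda\sigma_k(x)/\theta^2$ of $x$, such that $\|\pi_k(x)-P_k\one_x\|\le\theta\sigma_k(x)$.
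\end{lemma}
\begin{proof}
Let $\varphi=\theta/3$, and store one distribution for each $\varphi^2$-epoch of $\sigma_k(x)^2$. At the start of the epoch, where $\sigma_k(x)=\sigma$, take $p^\circ$ from Lemma~\ref{lem:near} with parameter $\varphi$. The average $\pi$ of $r$ independent samples from $p^\circ$ has expected squared distance at most $(2\Lambda\sigma/\varphi^2)^2/r$ from $p^\circ$. So for a polylogarithmic $r$ we can find $\pi$ with $\|\pi-P_k\one_x\|\le2\varphi\sigma$. By (F1), $\|\one_x-\pi\|^2\le(1+4\varphi^2)\sigma^2$.

Later in the epoch this norm is no larger, and $\pi$ is still supported on $A_k$. Applying (F1) at the later time,
\[
\|\pi-P_k\one_x\|^2=\|\one_x-\pi\|^2-\sigma_k(x)^2
\le\bigl((1+4\varphi^2)(1+\varphi^2)-1\bigr)\sigma_k(x)^2\le\theta^2\sigma_k(x)^2.
\]
The bound on the support holds because distances only decrease.
\end{proof}

\begin{lemma}[Neighbor tables]\label{lem:list}
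For $x\in A_{k+1}\setminus A_k$, we can report a polylogarithmic subset of $A_{k+1}\setminus A_k$ that includes every $y$ in this set with $\cor_k(x,y)\ge\tau$.
\end{lemma}
\begin{proof}
Cut the interval of time in which $x\in A_{k+1}\setminus A_k$ into $(\tau^2/64)$-epochs of $\sigma_k(x)^2$. Within an epoch, the unit vector in the direction of $z_j(\one_x)$, from the proof of Lemma~\ref{lem:values}, moves by at most $\tau/8$. So on the intersection of an epoch of $x$ with an epoch of $y$, the value $\cor_k(x,y)$ varies by at most $\tau/4$. Put $x$ and $y$ in each other's lists throughout this intersection if their correlation is at least $\tau/2$ at its start.

The lists then include all pairs with correlation at least $\tau$, and only pairs with correlation at least $\tau/4$. As no vertex is crowded, each list has length at most $16\Lambda/\tau^2$. Charge each linked pair of epochs to the one that starts later. Every epoch is charged at most $4\Lambda/\tau^2$ times, so we can afford to store a new copy of a list whenever it changes.
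\end{proof}

\section{Recentering}

A query will represent a vertex by a sparse signed combination of nearby terminals. In this section we move such a representation to a smaller terminal set. Its error grows only additively, and the bounds on its size and radius do not grow at all. We use the following facts about convex sets.

\begin{lemma}\label{lem:convex}
Consider a vector space with a positive semidefinite inner product, and let $0<\zeta\le\Delta$.
\begin{enumerate}
\item[(a)] Let $z_1,\dots,z_r$ be within distance $\Delta$ of $y$, and let all $\ip{z_a-y}{z_b-y}$ be known to within $\zeta^2/16$. In time $\poly(r,\Delta/\zeta)$ we can find a convex combination of $O(\Delta^2/\zeta^2)$ of the $z_a$ whose squared distance to $y$ is within $\zeta^2/2$ of the minimum over their convex hull.
\item[(b)] Let $z$ minimize $|z-y|^2$ to within $\zeta^2$ over a compact convex set $K$, and let $p$ be within distance $\zeta$ of $K$. Then $|z-p|\le|y-p|+3\zeta$.
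\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is the Frank--Wolfe method~\cite{Jag}. At step $t\ge0$, move a fraction $\varphi=2/(t+2)$ of the way from the current point $z$ to the $z_a$ with the least estimated $\ip{z-y}{z_a-y}$. The excess of the objective satisfies $E_{t+1}\le(1-\varphi)E_t+\varphi\zeta^2/4+4\varphi^2\Delta^2$, so $E_t\le16\Delta^2/(t+2)+\zeta^2/4$ for $t\ge1$.

For (b), let $z^*$ be an exact minimizer, and let $p^\circ\in K$ be within $\zeta$ of $p$. Convexity gives $|z-z^*|^2\le|z-y|^2-|z^*-y|^2\le\zeta^2$ and $|z^*-p^\circ|\le|y-p^\circ|$. Now use the triangle inequality.
\end{proof}

Let $\eta=\eps^2/(24h^3)$, $\zeta=\eta/(6g)$, $M=2g+1$, and $f(\sigma)=20\Lambda\sigma^3/\zeta^2$. By Lemma~\ref{lem:near}, for $\sigma\ge1$:
\begin{equation}\label{eq:near}
\parbox{0.85\textwidth}{if $\sigma_k(u)\le\sigma$, then $P_k\one_u$ is within $\zeta$ of a distribution on $A_k$ supported within distance $f(\sigma)$ of $u$.}
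\end{equation}
Define an increasing sequence of polylogarithmic numbers:
\begin{gather*}
D_1=f(g),\qquad Y_1=4D_1^2/\zeta,\qquad Y_2=20f(2Y_1),\\
D_2=f(2Y_2),\qquad Y_3=2Y_2+2D_2,\qquad D=2D_2+f(Y_3).
\end{gather*}
Put $\kappa=\zeta^2/(4Y_3^2)$. We store \emph{coarse} pointers with accuracy $\theta=\zeta/Y_3$ and \emph{fine} pointers with accuracy $\theta'=\kappa/(4MD)$. We store neighbor tables with $\tau=\kappa/(2MD')$, where $D'=D+40\Lambda D/(\theta')^2$. The accuracy $\delta$ of the value tables is chosen last, as a sufficiently small inverse polylogarithmic number. No other parameter depends on it.

A \emph{cloud} around $u$ is a vector of mass one and $\ell_1$-norm at most $M$, supported on at most $N$ vertices, all within distance $D$ of $u$. The polylogarithmic number $N$ is fixed at the end of the next proof. All guarantees of the tables are relative, so distances here may be measured in any unit.

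\begin{lemma}\label{lem:step}
Fix a time. Suppose we are given a cloud $\nu$ around a vertex $u$, supported on $X$, and that
\[
\sigma_g(u)\le1,\qquad\|\nu-\one_u\|\le2,\qquad\omega:=\|P_g(\nu-\one_u)\|\le1/10.
\]
Then in polylogarithmic time we can compute a cloud $\nu'$ around $u$, supported on $A_g$, with $\|\nu'-P_g\one_u\|\le\omega+\eta$. The vertex $u$ need not belong to $X$.
\end{lemma}
\begin{proof}
We choose a cutoff $k_0$ and separately approximate the terms of the orthogonal decomposition
\begin{equation}\label{eq:decomp}
P_g\one_u=P_{k_0}\one_u+\sum_{k=k_0}^{g-1}(I-P_k)P_{k+1}\one_u .
\end{equation}
Put $\omega_*=\|P_{k_0}(\nu-\one_u)\|$ and $\omega_k=|P_{k+1}(\nu-\one_u)|_k$. By (F1) and (F2), $\omega_*^2+\sum_{k=k_0}^{g-1}\omega_k^2=\omega^2$.

\smallskip\noindent\emph{Tests.}
The numbers $|\nu|_k$ and $\|\one_t-\nu\|$, for $t\in X$, are within $2$ of $\sigma_k(u)$ and $d(u,t)$ respectively. The value tables and~\eqref{eq:polar} give them with errors $O(\sqrt\delta M)(\sigma_k(u)+D)$ and $O(\sqrt\delta M)(d(u,t)+D)$. So we can estimate any quantity $z$ of the form $\sigma_k(u)$ or $d(u,t)$ to within $3+z/10$. For $Y\ge10$ this gives a deterministic \emph{test of $z\le Y$}, which accepts if $z\le Y$ and rejects if $z>2Y$.

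Let $k_0$ be the least $k$ for which the test of $\sigma_k(u)\le Y_2$ accepts. Then $\sigma_k(u)\le2Y_2$ for all $k\ge k_0$, and either $k_0=0$ or $\sigma_{k_0-1}(u)>Y_2$.

\smallskip\noindent\emph{Candidates.}
Let $\max(k_0-1,0)\le k<g$. Follow the fine pointers into $A_{k+1}$ from the support of $\nu$. For each vertex reached that is not in $A_k$, take its list from Lemma~\ref{lem:list}. The members of these lists are the \emph{$k$-candidates}; there are polylogarithmically many. We claim that every $t\in A_{k+1}$ that is not a $k$-candidate satisfies
\begin{equation}\label{eq:cand}
|\ip{\one_t}\nu_k|\le\kappa\,\sigma_k(t)\,(1+\sigma_k(u)).
\end{equation}
By (F2), $\ip{\one_t}\nu_k=\ip{\one_t}{P_{k+1}\nu}_k$. Each $x$ in the support of $\nu$ has $\sigma_{k+1}(x)\le2Y_2+D\le2D$. So replacing $P_{k+1}\nu$ by the corresponding combination of fine pointers changes it by at most $2MD\theta'=\kappa/2$ in norm. Every vertex $y$ reached is within distance $D'$ of $u$, and hence $0\le\Gamma_k(t,y)\le\tau\sigma_k(t)(\sigma_k(u)+D')$. Summing with total weight at most $M$ proves~\eqref{eq:cand}.

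\smallskip\noindent\emph{The terms of the sum.}
Let $k_0\le k<g$. Let $Z_k$ consist of the $t\in A_{k+1}$ that pass the test of $d(u,t)\le D_2$. These have $d(u,t)\le2D_2$ and $\sigma_k(t)\le Y_3$. Let $K$ be the set of nonnegative vectors on $Z_k$ of mass at most one. By~\eqref{eq:near}, $P_{k+1}\one_u$ is within $\zeta$ of $K$.

We cannot list $Z_k$, but we can list the $k$-candidates in it. Apply Lemma~\ref{lem:convex}(a) to their unit vectors and the zero vector, using the value tables. This gives $\alpha_k\in K$ that minimizes $|\alpha-\nu|_k^2$ to within $\zeta^2/2$ among the $\alpha\in K$ supported on $k$-candidates.

The other vertices would not have helped. Split any $\alpha\in K$ as $\alpha'+\alpha''$, where $\alpha'$ is its part on the $k$-candidates. The entries of $\Gamma_k$ are nonnegative, so by~\eqref{eq:cand},
\[
|\alpha-\nu|_k^2\ge|\alpha'-\nu|_k^2-2\ip{\alpha''}\nu_k\ge|\alpha'-\nu|_k^2-2\kappa Y_3^2=|\alpha'-\nu|_k^2-\zeta^2/2.
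\]
Thus $\alpha_k$ is within $\zeta^2$ of optimal over all of $K$. On $K$, the objective equals $|\alpha-P_{k+1}\nu|_k^2+|\nu|_{k+1}^2$ by (F2). Lemma~\ref{lem:convex}(b), with $y=P_{k+1}\nu$, now gives
\begin{equation}\label{eq:alpha}
|\alpha_k-P_{k+1}\one_u|_k\le\omega_k+3\zeta.
\end{equation}

\smallskip\noindent\emph{The first term.}
We find a distribution $\beta$ on $A_{k_0}$, supported within distance $D$ of $u$, with
\begin{equation}\label{eq:beta}
\|\beta-P_{k_0}\one_u\|\le\omega_*+3\zeta.
\end{equation}
If $k_0=0$, take $\beta=\one_o$; here $d(u,o)=\sigma_0(u)\le2Y_2$. Otherwise, test $\sigma_{k_0}(u)\le Y_1$.

Suppose the test rejects, so that $\sigma_{k_0}(u)>Y_1$. We first show that some candidate lies within distance $D_1$ of $u$. By (F2), $\sigma_k(u)^2-\sigma_{k+1}(u)^2=|P_{k+1}\one_u|_k^2$. As $Y_1^2>g+1$, this difference is at least $1$ for some $k\ge k_0$. For the largest such $k$ we have $\sigma_{k+1}(u)^2\le g$. By~\eqref{eq:near}, some distribution $p^\circ$ on $A_{k+1}$, supported within distance $D_1$ of $u$, is within $\zeta$ of $P_{k+1}\one_u$. Both $p^\circ$ and $P_{k+1}\nu$ are within $1/10$ of this vector, whose $k$-seminorm is at least $1$. Hence
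\[
\ip{p^\circ}\nu_k=\ip{p^\circ}{P_{k+1}\nu}_k>1/2>\kappa Y_3^2 .
\]
By~\eqref{eq:cand}, the support of $p^\circ$ contains a $k$-candidate, as claimed.

Take any candidate $a$ that passes the test of $d(u,a)\le D_1$, and let $\beta$ be its coarse pointer into $A_{k_0}$. Since $d(u,a)\le2D_1$, Lemma~\ref{lem:close} gives $\|P_{k_0}(\one_u-\one_a)\|\le4D_1^2/Y_1=\zeta$. Since $\sigma_{k_0}(a)\le Y_3$, the pointer has error at most $\zeta$ and is supported within distance $f(Y_3)$ of $a$. So $\beta$ is as required.

Suppose instead that the test accepts. Then $\sigma_{k_0}(u)\le2Y_1$, whereas $\sigma:=\sigma_{k_0-1}(u)>Y_2$. Let $Z$ consist of the $t\in A_{k_0}$ that pass the test of $d(u,t)\le f(2Y_1)$. For $t\in Z$, both $\one_t$ and $\nu$ are within $\sigma/10$ of $\one_u$, so $\ip{\one_t}\nu_{k_0-1}>\sigma^2/2$. This exceeds the right side of~\eqref{eq:cand}. Therefore every vertex of $Z$ is a $(k_0-1)$-candidate, and we can list $Z$.

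Use Lemma~\ref{lem:convex}(a) and~\eqref{eq:polar} to minimize $\|\beta-\nu\|^2$ over distributions on $Z$. This objective equals $\|\beta-P_{k_0}\nu\|^2+|\nu|_{k_0}^2$ by (F1). By~\eqref{eq:near}, $P_{k_0}\one_u$ is within $\zeta$ of a distribution on $Z$. So Lemma~\ref{lem:convex}(b) gives~\eqref{eq:beta}.

\smallskip\noindent\emph{The output.}
With $\pi_k$ denoting the coarse pointers, return
\[
\nu'=\beta+\sum_{k=k_0}^{g-1}\sum_t\alpha_k(t)\,(\one_t-\pi_k(t)).
\]
Each pointer used has error at most $\zeta$ and lies within distance $f(Y_3)$ of $t$. Hence $\nu'$ has mass one, has $\ell_1$-norm at most $M$, and is supported on $A_g$ within distance $D$ of $u$. It is within $g\zeta$ of $\nu''=\beta+\sum_k(I-P_k)\alpha_k$. By~\eqref{eq:decomp},
\[
\nu''-P_g\one_u=(\beta-P_{k_0}\one_u)+\sum_{k=k_0}^{g-1}(I-P_k)(\alpha_k-P_{k+1}\one_u).
\]
By (F1), the terms on the right are mutually orthogonal, and their norms are the left sides of~\eqref{eq:beta} and~\eqref{eq:alpha}. So
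\[
\|\nu'-P_g\one_u\|\le\omega+3\zeta\sqrt{g+1}+g\zeta\le\omega+\eta .
\]
Every use of Lemma~\ref{lem:convex}(a) has $\Delta=O(D)$ and needs only $\delta\le\zeta^2/(CM^2D^2)$. Thus the size of the support of $\nu'$ is bounded in terms of $g$, $D/\zeta$ and the size of a coarse pointer, independently of $\nu$. We let $N$ be this bound.
\end{proof}

\section{Determining effective resistance}

\begin{theorem}\label{thm:main}
For any $m$ edges with conductances in $[1,m^{O(1)}]$ and any $\eps\in(0,1)$, there is a data structure of size $m\cdot\poly(\log m,1/\eps)$ that approximates the effective resistance between any two vertices of any $G_{i,j}$ within a factor $1+\eps$, or reports that they are disconnected, in worst-case time $\poly(\log m,1/\eps)$. The structure is built in expected polynomial time. Its query algorithm is deterministic and always correct.
\end{theorem}
\begin{proof}
\emph{The structure.}
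Build a binary tree of height $h$ whose leaves are the values $0,\dots,m-1$ of $i$. A node with leaves $i_1,\dots,i_2$ has the growing network $H_j=G_{i_2,j}$. It also has a terminal set $T$, growing with $j$, that contains the endpoints of $e_{i_1},\dots,e_{i_2-1}$.

We choose these sets from the bottom up. At a leaf, $T$ and all sets of the ladder equal $\{o\}$. At the root, $T=V$. At any other node, let $W$ consist of the current terminals of its two children and the endpoints of the one edge in its range that neither child accounts for. Apply Lemma~\ref{lem:ladder} and put $T=A_g$. Since $(1-3\gamma)^{-h}\le2$, a node with $r$ leaves has $O(r)$ terminals.

Each node other than the root stores the tables of the last two sections, with $X$ equal to the final terminal set of its parent. The sets $X$ have total size $O(m\log m)$, which gives the space bound.

\smallskip\noindent\emph{Notation for a query.}
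Fix $(i,j,u,v)$ with $u\ne v$, and put $G=G_{i,j}$. Let $G_0,G_1,\dots$ and $V=T_0\supseteq T_1\supseteq\cdots$ be the networks and terminal sets at time $j$ along the path from the root to leaf $i$. These networks increase, and the last is $G$. Every edge of $G$ missing from $G_\ell$ has both ends in $T_\ell$. By (F3), $P_{T_\ell}$ and $\Gamma_{T_\ell}$ are therefore the same in $G_\ell$ and in all later networks on the path.

We run the following descent for every power of two $s\in[1/U,8hU/\eps]$, using $s$ as the unit of distance.

\smallskip\noindent\emph{The descent.}
After level $\ell$ we hold a cloud $\nu^u_\ell$ around $u$ in $G_\ell$, supported on $T_\ell$, and we maintain the invariants
\[
\sigma_{T_\ell}(u)\le\ell/h,\qquad\|\nu^u_\ell-P_{T_\ell}\one_u\|_{G_\ell}\le\ell\eta.
\]
We do the same for $v$. Initially $\nu_0^u=\one_u$ and $\nu_0^v=\one_v$.

At level $\ell\ge1$, stop if the node is the leaf. Otherwise put $z=|P_{T_{\ell-1}}\one_u|_{T_\ell}$, so that $\sigma_{T_\ell}(u)^2=\sigma_{T_{\ell-1}}(u)^2+z^2$. Estimate $z$ by evaluating $|\nu^u_{\ell-1}|_{T_\ell}$ from the value tables. The error is at most
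\[
h\eta+\sqrt\delta M(1+z+D)\le\frac1{8h}+\frac z4 .
\]
Do the same for $v$, and stop if either estimate exceeds $1/(2h)$. If we stop for this reason, then $\sigma_{T_\ell}>1/(4h)$ at $u$ or at $v$.

If we do not stop, then $z\le1/h$, so the first invariant holds. In $G_\ell$, the vector $\nu^u_{\ell-1}$ is still a cloud around $u$. It is within $1+h\eta\le2$ of $\one_u$, and by (F1)--(F3) its projection onto $T_\ell$ is within $(\ell-1)\eta$ of $P_{T_\ell}\one_u$. Lemma~\ref{lem:step} produces $\nu^u_\ell$, and likewise $\nu_\ell^v$.

\smallskip\noindent\emph{The estimate.}
Suppose we stop at level $\ell$. Put $b_r=P_{T_r}(\one_u-\one_v)$, and let $d_\ell$ be the distance from $u$ to $v$ in $G_\ell$. Repeated use of (F1) gives
\[
d_\ell^{\,2}=\sum_{r=1}^{\ell-1}|b_{r-1}|_{T_r}^2+\|b_{\ell-1}\|_{G_\ell}^2 .
\]
Replace each $b_r$ by $\nu_r^u-\nu_r^v$. This changes each of the at most $h$ norms by at most $2h\eta$. Evaluate the resulting norms from the value tables.

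In a term of the sum, every vertex involved has $\sigma_{T_r}\le1+D$, so the tables add an error of at most $\eta$. In the last term, all vertices involved are within distance $d_\ell+2D$ of each other, so they add an error of at most $\eta+\eps d_\ell$. Thus we obtain $d_\ell$ with error at most $3h^2\eta+\eps d_\ell$, where $3h^2\eta=\eps^2/(8h)$. Add $\eps^2/(8h)$ to this estimate. In the original units, the result $y_s$ satisfies
\[
(1-\eps)d_\ell\le y_s\le(1+\eps)d_\ell+\frac{\eps^2s}{4h}.
\]
We return $(\min_sy_s)^2$.

Let $d$ be the distance from $u$ to $v$ in $G$. Since $d_\ell\ge d$, every $y_s$ is at least $(1-\eps)d$. Now take the $s$ with $4hd/\eps\le s<8hd/\eps$. If its descent reaches the leaf, then $d_\ell=d$. Otherwise $\sigma_{T_\ell}>s/(4h)\ge d/\eps$ at one of the query vertices. The quantity $|\one_u-\one_v|_{T_\ell}$ is the same in $G_\ell$ and $G$, and so is at most $d$. Lemma~\ref{lem:close}, applied in $G_\ell$, gives
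\[
1/d_\ell^{\,2}\ge(1-\eps^2)/d^2 .
\]
In both cases $y_s\le(1+O(\eps))d$. Rescaling $\eps$ gives the claimed accuracy. There are $O(\log m)$ descents of at most $h$ levels, and each level takes polylogarithmic time.
\end{proof}

\section{Related queries}

\begin{corollary}\label{cor:history}
The bounds of Theorem~\ref{thm:main} hold for resistance queries in each of the following:
\begin{enumerate}
\item[(a)] any version of an initially empty graph that undergoes $m$ insertions and deletions;
\item[(b)] the graph of edges whose lifetimes meet, or are contained in, a query interval;
\item[(c)] a fixed $m$-edge graph with any one vertex or edge removed.
\end{enumerate}
\end{corollary}
\begin{proof}
A lifetime $[a,b]$ meets $[i,j]$ when $b\ge i$ and $a\le j$, and is contained in it when $a\ge i$ and $b\le j$. Both conditions select a quadrant. This proves (b), and taking $i=j$ proves (a). For (c), use a history of length $O(m)$ that removes and restores, in turn, each edge and the edges at each vertex.
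\end{proof}

\begin{corollary}\label{cor:commute}
The same bounds hold for approximating the commute time between two vertices of a slice.
\end{corollary}
\begin{proof}
The commute time is $2wR(u,v)$, where $w$ is the total conductance of the component containing $u$ and $v$~\cite{CRRST}. To estimate $w$, build a second instance with a new vertex $z$. Accompany each edge, of conductance $c$, by an edge of conductance $\varphi c$ from one of its endpoints to $z$, present in the same windows. Then
\[
\frac1{\varphi w}\le R(u,z)\le\frac1{\varphi w}+n.
\]
The lower bound comes from contracting the component. The upper bound comes from routing a unit flow along paths in the component to the new edges, in proportion to their conductances. Choose an inverse polynomial $\varphi$ with $n\varphi w\le\eps$ for all possible $w$, and rescale the conductances. Then $R(u,z)$ determines $w$ within a factor $1+\eps$.
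\end{proof}

\begin{theorem}\label{thm:schur}
For every $q$ there is a structure of size $m\cdot\poly(q,\log m,1/\eps)$ with the following property. Given a slice and at most $q$ vertices, it constructs in time $\poly(q,\log m,1/\eps)$ a Laplacian $S'$ with $(1-\eps)S\preceq S'\preceq(1+\eps)S$, where $S$ is the Schur complement of the slice onto these vertices.
\end{theorem}
\begin{proof}
Let $\delta=\eps^2/(Cq)$. By Theorem~\ref{thm:main} we obtain, for all pairs of query vertices, values with $R\le\tilde R\le(1+\delta)R$. We treat each connected component separately; suppose it contains $r$ query vertices. For conductances $c'$ on their pairs, let $\hat S'$ be the Laplacian with one fixed row and column removed. Define $c$ and $\hat S$ in the same way for $S$. Consider the concave function
\[
F(c')=\ln\det\hat S'-\sum c'_{xy}\tilde R(x,y),
\]
which is familiar from Laplacian estimation~\cite{EPO}. The ellipsoid method finds $c'$ with $F(c')\ge F(c)-\delta$ within the time bound. It suffices to search between inverse polynomial and polynomial bounds on each $c'_{xy}$, because raising every $c_{xy}$ by a small inverse polynomial amount costs at most $\delta/2$.

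Let $z_1,\dots,z_{r-1}$ be the eigenvalues of $\hat S^{-1}\hat S'$. Then $\sum c'_{xy}\tilde R(x,y)\ge\sum_az_a$, while $\sum c_{xy}\tilde R(x,y)\le(1+\delta)(r-1)$ by (F4). So $F(c')\ge F(c)-\delta$ implies $\sum_a(z_a-1-\ln z_a)\le\delta r$. Every term is nonnegative, and therefore every $z_a$ lies in $[1-\eps,1+\eps]$.
\end{proof}

\section{Conclusions}

Effective resistances in all windows of an edge sequence can be stored and queried at nearly the cost of one sparse graph. The main remaining gap is the preprocessing time. Our construction examines every vertex at every node and every time, and we do not know how to do it in near-linear time. We have also made no attempt to reduce the exponents, which are too large for the structure to be practical.

It would be interesting to obtain the same space and query bounds for $(1+\eps)$-approximate minimum cuts between query vertices. Our proof does not extend to cuts, because it relies on the linearity of electrical flows.

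\begin{thebibliography}{99}\small
\bibitem{BDES} M.~J. Bannister, C.~DuBois, D.~Eppstein, P.~Smyth. Windows into relational events: data structures for contiguous subsequences of edges. SODA 2013. arXiv:1209.5791.
\bibitem{CM} F.~Chanchary, A.~Maheshwari. Time windowed data structures for graphs. \emph{J. Graph Algorithms Appl.}, 2019.
\bibitem{CRRST} A.~K. Chandra, P.~Raghavan, W.~L. Ruzzo, R.~Smolensky, P.~Tiwari. The electrical resistance of a graph captures its commute and cover times. \emph{Comput. Complexity}, 1996.
\bibitem{CGHPS} L.~Chen, G.~Goranci, M.~Henzinger, R.~Peng, T.~Saranurak. Fast dynamic cuts, distances and effective resistances via vertex sparsifiers. FOCS 2020.
\bibitem{CDD} A.~Cohen, W.~Dahmen, R.~DeVore. Adaptive wavelet methods for elliptic operator equations: convergence rates. \emph{Math. Comp.}, 2001.
\bibitem{Coh} E.~Cohen. Size-estimation framework with applications to transitive closure and reachability. \emph{J. Comput. System Sci.}, 1997.
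\bibitem{CMP} M.~B. Cohen, C.~Musco, J.~Pachocki. Online row sampling. APPROX 2016.
\bibitem{DGGP} D.~Durfee, Y.~Gao, G.~Goranci, R.~Peng. Fully dynamic spectral vertex sparsifiers and applications. STOC 2019.
\bibitem{EPO} H.~E. Egilmez, E.~Pavez, A.~Ortega. Graph learning from data under Laplacian and structural constraints. \emph{IEEE J. Sel. Top. Signal Process.}, 2017.
\bibitem{Epp} D.~Eppstein. Offline algorithms for dynamic minimum spanning tree problems. \emph{J. Algorithms}, 1994.
\bibitem{GKPZZ} G.~Goranci, R.~Kyng, M.~Probst Gutenberg, Y.~Zhao, G.~Z\"ocklein. Partially-dynamic all-pairs maxflow and effective resistance via stable sparsifiers. arXiv:2608.26037, 2026.
\bibitem{Jag} M.~Jaggi. Revisiting Frank--Wolfe: projection-free sparse convex optimization. ICML 2013.
\bibitem{JL} W.~B. Johnson, J.~Lindenstrauss. Extensions of Lipschitz mappings into a Hilbert space. \emph{Contemp. Math.}, 1984.
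\bibitem{LPYZ} H.~Li, S.~Patterson, Y.~Yi, Z.~Zhang. Maximizing the number of spanning trees in a connected graph. \emph{IEEE Trans. Inform. Theory}, 2020.
\bibitem{LK} D.~Liben-Nowell, J.~Kleinberg. The link-prediction problem for social networks. \emph{J. Amer. Soc. Inf. Sci. Technol.}, 2007.
\bibitem{LP} R.~Lyons, Y.~Peres. \emph{Probability on Trees and Networks}. Cambridge University Press, 2016.
\bibitem{PSYZ} R.~Peng, S.~Sachdeva, J.~Yang, Y.~Zhao. Fully dynamic random-walk quantities on undirected expanders and $\kappa$-uniform directed graphs. arXiv:2610.17712, 2026.
\bibitem{SRS} A.~Schild, S.~Rao, N.~Srivastava. Localization of electrical flows. SODA 2018.
\bibitem{Sch} I.~J. Schoenberg. Metric spaces and positive definite functions. \emph{Trans. Amer. Math. Soc.}, 1938.
\bibitem{SS} D.~A. Spielman, N.~Srivastava. Graph sparsification by effective resistances. \emph{SIAM J. Comput.}, 2011.
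\bibitem{SZ} K.~Stephenson, M.~Zelen. Rethinking centrality: methods and examples. \emph{Social Networks}, 1989.
\end{thebibliography}
\end{document}
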